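\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Madden's separation conjecture is false}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the separation conjecture of real algebraic geometry, i.e., we show that a continuous function glued from only two polynomials need not be a maximum of minima of finitely many polynomials. We first write down an explicit counterexample in eight variables, and then use symmetric determinants to obtain one in six.
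\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The separation conjecture says that maxima and minima of polynomials can cut a polynomial off along its own zero set. In detail, let $g \in \R[x_1,\dots,x_n]$ and let $U$ be a union of connected components of $\{x \in \R^n : g(x) \ne 0\}$. As $g$ vanishes on the boundary of $U$, the function
\begin{equation}\label{eq:cut}
g_U(x) \coloneqq \begin{cases} g(x) & x \in U,\\ 0 & x \notin U\end{cases}
\end{equation}
is continuous. The conjecture predicts that there are finitely many polynomials $f_{ij}$ with
\begin{equation}\label{eq:supinf}
g_U = \max_i \min_j f_{ij}.
\end{equation}
It is due to Madden and is normally phrased with the real spectrum $\Sper A$ and the separating ideal $\langle\alpha,\beta\rangle$, both recalled in Section~\ref{sec:folds}. We use the formulation of Lucas, Madden, Schaub, and Spivakovsky \cite{LMSS09}.

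\begin{conjecture}[Separation]\label{conj:sep}
Let $A = \R[x_1,\dots,x_n]$, $\alpha,\beta \in \Sper A$, and $g \in A \setminus \langle\alpha,\beta\rangle$. Then $\alpha$ and $\beta$ belong to the same connected component of $\Sper A \setminus \{g = 0\}$.
\end{conjecture}

The two formulations are equivalent \cite[Section~1]{LMSS09}. We will not need this fact, since our examples violate each of them directly.

\subsection*{Background and earlier work}
The Pierce--Birkhoff conjecture \cite{BP,HI} asks for a representation \eqref{eq:supinf} of every continuous piecewise polynomial function, and Conjecture~\ref{conj:sep} is its most basic case, that of two polynomials. Mah\'e \cite{Mahe} proved both for $n \le 2$. Madden \cite{Madden} introduced separating ideals, which led to extensions of Mah\'e's theorem to nonsingular affine surfaces \cite{Wagner} and to two-dimensional regular rings \cite{LMSS12}. For arbitrary $n$, Conjecture~\ref{conj:sep} is known when $\alpha$ or $\beta$ is a monomial point \cite{LMSS09}, and when $\alpha$ and $\beta$ are in ``good position'' with respect to $g$ \cite{LSS}.

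Lai, Lim, and Ren \cite{LLR} recently disproved the Pierce--Birkhoff conjecture. They give a proof for $n = 30$ and report further examples in dimensions down to $n = 5$. The function they describe is assembled from forty quadratic forms and the zero polynomial, so it does not contradict Conjecture~\ref{conj:sep}, and their article does not treat the case of two polynomials.

\subsection*{Our results}
We will prove the following.

\begin{theorem}\label{thm:main}
For every $n \ge 6$ there are a polynomial $g \in \R[x_1,\dots,x_n]$ and a union $U$ of connected components of $\{g > 0\}$ such that $g_U$ has no representation \eqref{eq:supinf}. Conjecture~\ref{conj:sep} is false for every $n \ge 6$.
\end{theorem}

Section~\ref{sec:folds} reduces the problem to finding a one-parameter family of curves and hypersurfaces that touch in a way that polynomials of low degree cannot detect. Two ideas in this reduction come from \cite{LLR}: scaling towards the origin makes terms of high degree negligible, and two points that converge to a generic point of a suitable variety may then be indistinguishable. The rest is new. A single polynomial, shaped like a paraboloid around the curve, disconnects the two points. The required families are fiber products of conjugate plane curves. Five conjugate circles give an explicit example with $n = 8$ in Section~\ref{sec:eight}, and three conjugate determinantal curves give $n = 6$ in Section~\ref{sec:six}.

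\section{Separating ideals and hidden folds}\label{sec:folds}

A point $\alpha \in \Sper A$ is a prime ideal of $A$ together with an ordering of its residue field, and it is determined by the signs $h(\alpha)$ that it assigns to all $h \in A$. Each semialgebraic set $S \subseteq \R^n$ corresponds to the set $\widetilde S \subseteq \Sper A$ given by the same sign conditions. This correspondence respects Boolean operations and takes open sets to open sets \cite[Section~7.2]{BCR}.

\begin{definition}[Separating ideal \cite{Madden}]
For $\alpha,\beta \in \Sper A$, the ideal $\langle\alpha,\beta\rangle$ is generated by all $h \in A$ with $h(\alpha) \ge 0$ and $h(\beta) \le 0$.
\end{definition}

In the rest of this section $x = (x_1,\dots,x_m)$ and $t$ is one more variable. We fix positive integers $w_1,\dots,w_m$ and let $\deg$ be the weighted degree on $\R[t,x]$ with
\[
\deg t = 0, \qquad \deg x_i = w_i.
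\]
The Euclidean norm is denoted by $\|\cdot\|$.

\begin{definition}[Hidden fold]\label{def:fold}
Let $D$ be a positive integer. A \emph{hidden fold} of degree $D$ in $\R^m$ consists of
\begin{itemize}
\item polynomials $F = (F_0,\dots,F_q)$ and $P$ in $\R[t,x]$ with $\deg F_j \le D/2$ and $\deg P \le D$;
\item an interval $I = [t_0,t_1]$, $t_0 < t_1$, and a compact semialgebraic set $K \subseteq I \times \R^m$;
\item continuous semialgebraic maps $\gamma_\pm : I \times [0,\varepsilon] \to \R^m$, $\varepsilon > 0$, with $\gamma_+(t,0) = \gamma_-(t,0) \eqqcolon \gamma(t)$;
\end{itemize}
subject to three conditions.
\begin{enumerate}[\upshape (A)]
\item We have $F(t,\gamma_\pm(t,c)) = 0$ and $P(t,\gamma_\pm(t,c)) = c$. If $c > 0$, then $(t,\gamma_+(t,c)) \in K$ and $(t,\gamma_-(t,c)) \notin K$.
\item There is a constant $C > 0$ such that $|P| \le C\|F\|$ on $\partial K$, the boundary of $K$ relative to $I \times \R^m$.
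\item If $H \in \R[t,x]$ has $\deg H \le D$ and $H(t,\gamma(t)) = 0$ for infinitely many $t \in I$, then for all but finitely many $t \in I$ the function $H(t,\cdot)$ is a constant multiple of $P(t,\cdot)$ on $\{x \in \R^m : F(t,x) = 0\}$.
\end{enumerate}
\end{definition}

In our examples $F = 0$ is a curve for each $t$, the restriction of $P$ to it has a double zero at $\gamma(t)$, and $\gamma_\pm$ run along the two sides of this zero. Condition (C) then says that no polynomial of degree at most $D$ has a simple zero there for all $t$.

Given a hidden fold, choose $\eta > 0$ with $\eta C (t_1-t_0)^2 \le 4$ and put
\[
\sigma(t,s,x) \coloneqq (t,\, s,\, s^{2w_1}x_1,\dots,s^{2w_m}x_m).
\]
Since $P$ and $\|F\|^2$ have degrees at most $D$, there is a unique polynomial $g$ on $\R^{m+2}$ with
\begin{equation}\label{eq:g}
g(\sigma(t,s,x)) = s^{2D}\Bigl[\eta\,(t-t_0)(t_1-t)\,s(1-s)\,P(t,x) - s^2 - \|F(t,x)\|^2\Bigr].
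\end{equation}
We also define
\[
\Sigma \coloneqq \{\sigma(t,s,x) : (t,x) \in K,\ 0 \le s \le 1\}, \qquad U \coloneqq \Sigma \cap \{g > 0\},
\]
and, for $t \in I$ and small $s > 0$, the test points
\[
z_\pm(t,s) \coloneqq \sigma\bigl(t,s,\gamma_\pm(t,\sqrt{s})\bigr).
\]

\begin{lemma}\label{lem:component}
The set $U$ is a union of connected components of $\{g > 0\}$. For each $t \in (t_0,t_1)$,
\begin{equation}\label{eq:order}
\lim_{s \to 0^+} \frac{g(z_\pm(t,s))}{s^{2D+3/2}} = \eta\,(t-t_0)(t_1-t) > 0,
\end{equation}
and $z_+(t,s) \in U$, $z_-(t,s) \notin U$ for all sufficiently small $s > 0$.
\end{lemma}
\begin{proof}
As $\Sigma$ is compact, $U$ is closed in $\{g > 0\}$. To see that $U$ is open, let $(t,x) \in K$ and $0 \le s \le 1$. The right side of \eqref{eq:g} is nonpositive if $s \in \{0,1\}$ or $t \in \{t_0,t_1\}$. It is also nonpositive if $(t,x) \in \partial K$, because by (B) and the choice of $\eta$ the bracket is then at most $s\|F\| - s^2 - \|F\|^2 \le 0$. So every point of $U$ is the image of an interior point of $\{(t,s,x) : (t,x) \in K,\ 0 \le s \le 1\}$. Since $\sigma$ is a homeomorphism of the half-space $s > 0$ onto itself, $U$ lies in the interior of $\Sigma$ and is therefore open.

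By (A), the bracket in \eqref{eq:g} equals $\eta\,(t-t_0)(t_1-t)(1-s)s^{3/2} - s^2$ at both test points, which gives \eqref{eq:order}. Again by (A), $z_+(t,s) \in \Sigma$ and $z_-(t,s) \notin \Sigma$.
\end{proof}

Next we show that a polynomial that changes sign between the test points is much smaller there than $g$.

\begin{lemma}\label{lem:dichotomy}
Let $h$ be any polynomial on $\R^{m+2}$. For all but finitely many $t \in I$, at least one of the following holds:
\begin{enumerate}[\upshape (i)]
\item $h(z_+(t,s))\, h(z_-(t,s)) > 0$ for all sufficiently small $s > 0$;
\item $h(z_\pm(t,s)) = O(s^{2D+2})$ as $s \to 0^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand $h(\sigma(t,s,x)) = \sum_k s^k H_k(t,x)$. Every occurrence of $x_i$ comes with a factor $s^{2w_i}$, so $\deg H_k \le k/2$. In particular $\deg H_k \le D$ for $k \le 2D+1$. Apply (C) to these finitely many polynomials. For every $t$ outside a finite set and every $k \le 2D+1$, either $H_k(t,\gamma(t)) \ne 0$, in which case
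\[
H_k(t,\gamma_\pm(t,\sqrt s)) = H_k(t,\gamma(t)) + o(1),
\]
or else, by (A),
\[
H_k(t,\gamma_\pm(t,\sqrt s)) = \lambda_k \sqrt{s}
\]
with $\lambda_k \in \R$ independent of $s$ and of the sign $\pm$.

Fix such a $t$. If the second case holds with $\lambda_k = 0$ for all $k \le 2D+1$, we get (ii). Otherwise take the least $k$ for which this fails. Then $h(z_\pm(t,s))$ equals
\[
s^k\bigl(H_k(t,\gamma(t)) + o(1)\bigr) \qquad\text{or}\qquad \lambda_k s^{k+1/2} + O(s^{k+1}).
\]
The leading coefficient is nonzero and is the same for both signs, so we get (i).
\end{proof}

\begin{theorem}[Hidden folds give counterexamples]\label{thm:criterion}
Suppose there is a hidden fold in $\R^m$. Then the function $g_U$ on $\R^{m+2}$ has no representation \eqref{eq:supinf}, and Conjecture~\ref{conj:sep} fails for $g$. The same holds in every dimension $n \ge m+2$ after adding dummy variables.
\end{theorem}
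\begin{proof}
Suppose $g_U = \max_i \min_j f_{ij}$. Fix $t \in (t_0,t_1)$ for which Lemma~\ref{lem:dichotomy} applies to every $f_{ij}$, and abbreviate $z_\pm = z_\pm(t,s)$. For small $s > 0$, Lemma~\ref{lem:component} gives $g_U(z_+) = g(z_+)$ and $g_U(z_-) = 0$. Choose $i$ that attains the maximum at $z_+$, and then $j$ that minimizes $f_{ij}(z_-)$. This gives
\[
f_{ij}(z_+) \ge g(z_+) > 0, \qquad f_{ij}(z_-) \le 0.
\]
Some pair $(i,j)$ occurs for a sequence of values $s \to 0^+$. For $h = f_{ij}$, alternative (i) fails because of the signs, and alternative (ii) fails because of \eqref{eq:order}. This is a contradiction.

For a polynomial $h$, the function $h(z_+(t,s))$ is semialgebraic. So for each $t$ its sign is constant for small $s > 0$, and this eventual sign is in turn constant for $t > t_0$ close to $t_0$. The resulting signs define a point $\alpha$ of the real spectrum. Define $\beta$ in the same way from $z_-$. Let $\mathfrak a$ be the ideal of all $h$ such that, for each $t > t_0$ sufficiently close to $t_0$, we have $h(z_+(t,s)) = O(s^{2D+2})$. By Lemma~\ref{lem:dichotomy}, $\mathfrak a$ contains the generators of $\langle\alpha,\beta\rangle$. By \eqref{eq:order}, it does not contain $g$. Hence $g \notin \langle\alpha,\beta\rangle$. On the other hand, $\{g \ne 0\}$ is the disjoint union of the open semialgebraic sets $U$ and $V \coloneqq \{g \ne 0\} \setminus U$, and Lemma~\ref{lem:component} shows that $\alpha \in \widetilde U$ and $\beta \in \widetilde V$. Thus $\alpha$ and $\beta$ lie in different components.

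For $n > m+2$, use $U \times \R^{n-m-2}$ and pad the test points with zeros.
\end{proof}

\section{Explicit counterexample}\label{sec:eight}

The difficulty in finding a hidden fold is that the double zero must stay hidden up to twice the degree of the equations of the curve. Fiber products achieve this: the degree of $P$ grows with the number of factors, while that of $F$ does not.

\begin{theorem}[Eight variables]\label{thm:eight}
Define $G_0,\dots,G_4 \in \mathbb{Z}[t,s,X,Y_0,\dots,Y_4]$ by
\[
(Y_0 + Y_1\tau + \dots + Y_4\tau^4)^2 + s^{12}X^2 - s^{20}\tau \equiv G_0 + G_1\tau + \dots + G_4\tau^4 \pmod{\tau^5 + \tau - t},
\]
and let
\[
g = \frac{(t-1)(2-t)\,s(1-s)}{1000}\bigl(ts^{40} - s^{32}X^2 - X^{10}\bigr) - s^{42} - \sum_{j=0}^4 G_j^2.
\]
Then Conjecture~\ref{conj:sep} fails for $g$, and there is a bounded union $U$ of connected components of $\{g > 0\}$ for which $g_U$ has no representation \eqref{eq:supinf}.
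\end{theorem}
\begin{proof}
We construct a hidden fold of degree $D = 20$ in $\R^6$. The coordinates are $x, y_0,\dots,y_4$, with $\deg x = 2$ and $\deg y_j = 5$. Write $p(\tau) = \tau^5 + \tau$ and $y(\tau) = \sum_j y_j\tau^j$, and define $F = (F_0,\dots,F_4)$ and $P$ by
\[
x^2 + y(\tau)^2 - \tau \equiv \sum_{j=0}^4 F_j \tau^j \pmod{p(\tau) - t}, \qquad P \coloneqq t - p(x^2).
\]
Then $\deg F_j \le 10$ and $\deg P = 20$. With $I = [1,2]$ and $\eta = 1/1000$, formula \eqref{eq:g} gives the stated polynomial. This $\eta$ is admissible once (B) is verified with $C = 3000$.

The critical points of $p$ are the four simple roots of $5\tau^4 + 1$, and $p(\tau) = 4\tau/5$ at each of them. So the critical values are distinct and nonreal. If $t \in \C$ is not a critical value, let $\tau_1,\dots,\tau_5$ be the roots of $p(\tau) = t$. We may then use $u_i \coloneqq y(\tau_i)$ as linear coordinates in place of the $y_j$, and
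\begin{equation}\label{eq:circles}
F = 0 \iff x^2 + u_i^2 = \tau_i \text{ for } i = 1,\dots,5, \qquad\qquad P = \prod_{i=1}^5 (\tau_i - x^2).
\end{equation}
For $t \in I$ exactly one root is real. We call it $\tau_1$ and note that $0 < \tau_1 \le 1$. Put
\[
K \coloneqq \{(t,x,y) \in I \times \R^6 : u_1 \ge 0,\ \|F\| \le 1\}.
\]
The inequality $\|F\| \le 1$ bounds every $|x^2 + u_i^2 - \tau_i|$. Taking $i = 1$ bounds $x$, and then all the $u_i$ are bounded. Hence $K$ is compact.

\emph{Condition (A).} For $t \in I$ and $0 \le c \le 1/2$, let $\gamma_\pm(t,c)$ be the point with
\[
x > 0, \qquad p(x^2) = t - c, \qquad u_1 = \pm\sqrt{\tau_1 - x^2}, \qquad u_i = \sqrt{\tau_i - x^2} \quad (i \ge 2).
\]
For $i \ge 2$ we take the principal square root of the nonreal number $\tau_i - x^2$. This choice is continuous and commutes with complex conjugation, so the $y_j$ are real. If $c > 0$, then $x^2 < \tau_1$, and (A) follows from \eqref{eq:circles}.

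\emph{Condition (B).} On $K$ we have $|x^2 + u_1^2 - \tau_1| \le \sqrt5\,\|F\|$, and so $0 \le x^2 \le \tau_1 + \sqrt5 < 4$. At a point of $\partial K$, either $u_1 = 0$ or $\|F\| = 1$. In both cases $|\tau_1 - x^2| \le \sqrt5\,\|F\|$. Since $0 < p' \le 1281$ on $[0,4]$,
\[
|P| = |p(\tau_1) - p(x^2)| \le 1281\sqrt5\,\|F\| \le 3000\,\|F\|.
\]

\emph{Condition (C).} Let $Z \subseteq \C^7$ be the set where $F = 0$, $P = 0$, and $t$ is not a critical value of $p$. We claim that $Z$ is an irreducible curve. At a point of $Z$ we have $t = p(x^2)$. So one root, say $\tau_1$, equals $x^2$, and
\[
u_1 = 0, \qquad u_i = \pm\sqrt{\tau_i - x^2} \ne 0 \quad (i = 2,\dots,5).
\]
Thus $Z$ is an unramified $16$-sheeted cover of the $x$-line minus a finite set, and we need to show that its monodromy is transitive.

The monodromy group of $p$ is transitive and generated by transpositions, so it is $S_5$. Hence the monodromy group of $\tau_2,\dots,\tau_5$ over the $\tau_1$-line is $S_4$. Over the $x$-line it is a subgroup of $S_4$ of index at most two, which is still transitive. Now consider
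\[
\prod_{i=2}^5 (\tau_i - x^2) = p'(x^2) = 5x^8 + 1.
\]
Near a zero of the right side, $\tau_2,\dots,\tau_5$ remain distinct, as the critical points of $p$ are simple and have distinct values. So they are holomorphic in $x$ there. The zero is simple, so exactly one factor on the left vanishes, and to first order. A small loop around it therefore changes the sign of exactly one $u_i$ and fixes all the $\tau_i$. By conjugating this loop we can change the sign of any single $u_i$. This proves the claim.

Let $\deg H \le 20$ and suppose that $H$ vanishes at infinitely many of the points $(t,\gamma(t)) \in Z$. Then $H$ vanishes on $Z$. Fix $t \in I$. Replacing $u_i^2$ by $\tau_i - x^2$ does not raise the weighted degree, so on $\{F = 0\}$ we may write
\[
H = \sum_{J \subseteq \{1,\dots,5\}} h_J(x) \prod_{j \in J} u_j,
\]
where $h_J \in \C[x]$ has ordinary degree at most $10 - 5|J|/2$. Over each of the two values $x = \pm\sqrt{\tau_i}$, the curve $Z$ contains the points with $u_i = 0$ and all $16$ choices of signs for the other, nonzero, coordinates $u_j$. By linear independence of characters, $h_J(\pm\sqrt{\tau_i}) = 0$ whenever $i \notin J$. The $\tau_i$ are distinct and nonzero, so $h_J$ has $10 - 2|J|$ distinct zeros. For $J \ne \varnothing$ this forces $h_J = 0$. For $J = \varnothing$ it shows that $h_\varnothing$ is a constant multiple of $P$.

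So we have a hidden fold, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{Counterexample in six variables}\label{sec:six}

To get by with three factors rather than five, we replace the circle and its vertical tangents by a plane curve of degree nine and a sextic that is tangent to it wherever they meet. Such pairs come from symmetric determinants, by a classical construction that goes back to Hesse and Dixon \cite{Dixon}.

Let $\mathcal M$ be the vector space of symmetric matrices $M = (m_{jk})_{j,k=0}^6$ over $\C[x,u]$ whose entries have ordinary degrees
\[
\deg m_{00} \le 3, \qquad \deg m_{0k} \le 2, \qquad \deg m_{jk} \le 1 \qquad (1 \le j,k \le 6).
\]
Write $\varphi_0(M),\dots,\varphi_6(M)$ for the cofactors of the top row. Up to sign they are the maximal minors of the last six rows, and $\det M$ lies in the ideal they generate. We have
\begin{equation}\label{eq:degrees}
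\deg \det M \le 9, \qquad \deg \varphi_0(M) \le 6, \qquad \deg \varphi_k(M) \le 7 \quad (k \ge 1).
\end{equation}
Let $Y(M) \subseteq \C^2$ be the scheme defined by the seven cofactors.

We will use the following local description twice. Where the lower right $5 \times 5$ block $N$ of $M$ is invertible, let $\begin{psmallmatrix} a & b \\ b & e\end{psmallmatrix}$ be its Schur complement. Row and column operations give
\begin{equation}\label{eq:schur}
\det M = (ae - b^2)\det N, \qquad \varphi_0 = e \det N, \qquad (\varphi_0,\dots,\varphi_6) = (b,e),
\end{equation}
the last being an equality of ideals.

Given $M_1,M_2,M_3 \in \mathcal M$, regard $M_i$ as a matrix in the variables $(x,u_i)$. In $\C^4$ with coordinates $(x,u_1,u_2,u_3)$ define
\begin{align*}
\Gamma &\coloneqq \{\det M_1 = \det M_2 = \det M_3 = 0\},\\
Y &\coloneqq \{(x,u_1,u_2,u_3) \in \Gamma : (x,u_i) \in Y(M_i) \text{ for some } i\},\\
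P &\coloneqq \varphi_0(M_1)\,\varphi_0(M_2)\,\varphi_0(M_3).
\end{align*}
We also need the scheme $\Delta$ in the $28$-dimensional space $\Sym_7(\C)$ of constant symmetric matrices that is defined by the maximal minors of the last six rows. It is irreducible, being the image of the vector bundle $\{([w],Q) : Qw = 0\}$ over $\mathbb{P}(\{0\} \times \C^6)$. For the same reason the hypersurface $\{\det = 0\} \subseteq \Sym_7(\C)$ is irreducible. By \eqref{eq:schur}, $\Delta$ is smooth of codimension two at $\diag(1,0,1,\dots,1)$. So its nonsmooth locus has codimension at least three in $\Sym_7(\C)$.

\begin{lemma}\label{lem:ideal}
For all $(M_1,M_2,M_3)$ in a dense Zariski open subset of $\mathcal M^3$, the set $Y$ is finite and nonempty, and every polynomial of degree at most $18$ that vanishes on $Y$ agrees on $\Gamma$ with a constant multiple of $P$.
\end{lemma}
\begin{proof}
Homogenize the entries to degrees $3$, $2$, $1$ with a new variable $x_0$, so that the polynomials in \eqref{eq:degrees} become forms of degrees $9$, $6$, $7$. We first check that a generic triple has the following properties.
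\begin{enumerate}[\upshape (a)]
\item The coefficient of $u_i^9$ in $\det M_i$ is nonzero, and so is the discriminant $\delta_i(x)$ of $\det M_i$ with respect to $u_i$.
\item The scheme $Y(M_i)$ is finite and reduced, and the homogenized cofactors of $M_i$ have no common zero on the line $x_0 = 0$ of $\mathbb P^2$.
\item For $i \ne j$, no $x$-coordinate of a point of $Y(M_i)$ is a zero of $\delta_j$ or the $x$-coordinate of a point of $Y(M_j)$.
\end{enumerate}
Property (a) is open and holds for a suitable diagonal matrix. For (b), the evaluation map $\mathcal M \times \C^2 \to \Sym_7(\C)$ is a trivial bundle with affine spaces as fibers, as one sees by solving for the constant term of $M$. So the preimage of the smooth part of $\Delta$ is smooth of dimension $\dim \mathcal M$, and the preimage of the rest of $\Delta$ has smaller dimension. By generic smoothness, the generic fiber $Y(M)$ over $\mathcal M$ is finite and reduced. At each point of the line $x_0 = 0$, the vanishing of the cofactors is a condition of codimension two on $M$, so for generic $M$ it holds nowhere on that line. Finally (c) is a constructible condition. Any triple that satisfies (a) and (b) can be made to satisfy (c) by arbitrarily small translations of $x$ in the three matrices separately. So (c) is generic too.

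Assume (a)--(c) and let $B = \C[x_0,x]$. By (a), the graded ring $S_i \coloneqq B[u_i]/(\det M_i)$ is a finite free $B$-module. Let $\mathfrak b_i \subseteq S_i$ be the ideal generated by the cofactors of $M_i$. We use the following standard fact \cite[Theorems~18.18 and~20.15]{Eisenbud}: if the maximal minors of a $k \times (k+1)$ matrix over a polynomial ring generate a proper ideal, then its codimension is at most two, and when it equals two the quotient is Cohen--Macaulay. Together with (b), this shows that $Y(M_i)$ is nonempty and that $S_i/\mathfrak b_i$ is Cohen--Macaulay of dimension one. In particular $Y$ is finite and nonempty. The depth lemma gives $\operatorname{depth} \mathfrak b_i = 2$, so the graded $B$-module $\mathfrak b_i$ is free.

By flatness, $\mathfrak b \coloneqq \mathfrak b_1 \otimes_B \mathfrak b_2 \otimes_B \mathfrak b_3$ embeds in
\[
S \coloneqq S_1 \otimes_B S_2 \otimes_B S_3 = \C[x_0,x,u_1,u_2,u_3]/(\det M_1,\det M_2,\det M_3)
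\]
as the ideal generated by the products
\begin{equation}\label{eq:products}
\varphi_j(M_1)\,\varphi_k(M_2)\,\varphi_l(M_3), \qquad 0 \le j,k,l \le 6.
\end{equation}
Both $\mathfrak b$ and $S$ are free over $B$, so $\operatorname{depth} S/\mathfrak b \ge 1$. In other words, $\mathfrak b$ is saturated.

Consider the finite map $\Proj S \to \Proj B = \mathbb P^1$. By (b) and (c), over a small neighborhood of any point of $\mathbb P^1$ at most one $\mathfrak b_i$ differs from the unit ideal. If one does, then the point is not at infinity and the other two factors are \'etale over it. So the subscheme defined by $\mathfrak b$ is locally \'etale over a reduced scheme $Y(M_i)$, and is therefore the reduced set $Y$. Being saturated, $\mathfrak b$ contains every form in $S$ that vanishes on $Y$.

Among the generators \eqref{eq:products}, the one with $j = k = l = 0$ is $P$ and has degree $18$, while all the others have degree at least $19$. Hence the part of $\mathfrak b$ in degree $18$ is spanned by $P$. Setting $x_0 = 1$ completes the proof.
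\end{proof}

It remains to fit these configurations into a one-parameter family in which $Y$ sweeps out an irreducible curve. We use Bertini's theorem in the following form \cite[Theorem~3.3.1]{Lazarsfeld}.

\begin{theorem}[Bertini]\label{thm:bertini}
Let $\mathcal Z$ be an irreducible complex variety and $\mathcal Z \to \C^r$ a dominant morphism. Then the preimage of a generic line in $\C^r$ is irreducible.
\end{theorem}

By Theorem~\ref{thm:criterion}, the next result proves Theorem~\ref{thm:main}.

\begin{theorem}[Six variables]\label{thm:six}
There is a hidden fold of degree $18$ in $\R^4$, with all weights equal to one.
\end{theorem}
\begin{proof}
The coordinates are $x,y_0,y_1,y_2$. For a parameter $\pi = (t,A_0,A_1,A_2) \in \mathcal P \coloneqq \C \times \mathcal M^3$, write
\[
M(\tau) = A_0 + A_1\tau + A_2\tau^2, \qquad y(\tau) = y_0 + y_1\tau + y_2\tau^2.
\]
Let $\tau_1,\tau_2,\tau_3$ be the roots of $\tau^3 - \tau = t$, and put $M_i = M(\tau_i)$ and $u_i = y(\tau_i)$. When the roots are distinct, these formulas are invertible linear changes of coordinates on $\mathcal M^3$ and on $\C^3$. Define $F = (F_0,F_1,F_2)$ by
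\[
\det\bigl[M(\tau)(x,y(\tau))\bigr] \equiv F_0 + F_1\tau + F_2\tau^2 \pmod{\tau^3 - \tau - t},
\]
so that
\begin{equation}\label{eq:vandermonde}
\det M_i(x,u_i) = F_0 + F_1\tau_i + F_2\tau_i^2.
\end{equation}
The product $P$ is symmetric in the $\tau_i$. Hence the $F_j$ and $P$ are polynomials with real coefficients in $(\pi,x,y)$. Their degrees in $(x,y)$ are at most $9$ and $18$ respectively. For distinct roots, $\Gamma = \{F = 0\}$, and the set $Y = Y_\pi$, written in the coordinates $(x,y)$, does not depend on how the roots are ordered.

\emph{An irreducible family.} Let $\mathcal P^\circ \subseteq \mathcal P$ be a dense Zariski open set on which the roots are distinct and Lemma~\ref{lem:ideal} applies to $(M_1,M_2,M_3)$. The variety
\[
\mathcal Z \coloneqq \{(\pi,x,y) : \pi \in \mathcal P^\circ,\ (x,y) \in Y_\pi\}
\]
maps onto $\mathcal P^\circ$ with finite fibers. We claim that it is irreducible. The ordered triples of roots form the smooth conic
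\[
T \coloneqq \{\tau_1 + \tau_2 + \tau_3 = 0,\ \tau_1^2 + \tau_2^2 + \tau_3^2 = 2\}.
\]
Since we are free to reorder the roots, $\mathcal Z$ is the image of an open subset of $T \times W$, where
\[
W \coloneqq \bigl\{(M_1,M_2,M_3,x,u_1,u_2,u_3) : M_1(x,u_1) \in \Delta,\ \det M_2(x,u_2) = \det M_3(x,u_3) = 0\bigr\}.
\]
Use the values $M_i(x,u_i)$ as coordinates in place of the constant terms of the $M_i$. This identifies $W$ with the product of $\Delta$, two copies of $\{\det = 0\}$, and an affine space. All factors are irreducible, which proves the claim.

\emph{A real line of parameters.} At $t = 0$ the roots are $\tau_1 = -1$, $\tau_2 = 0$, $\tau_3 = 1$. So there is a real $A^* \in \mathcal M^3$ for which the parameter $(0,A^*)$ gives
\[
M_1^* = \begin{pmatrix} 1 & x^2-1 \\ x^2-1 & u_1 \end{pmatrix} \oplus \mathrm{Id}_5, \qquad
M_i^* = \diag(u_i,1,\dots,1) \quad (i = 2,3).
\]
A generic line in $\mathcal P$ has the form $t \mapsto (t, A + tA')$ with $A, A' \in \mathcal M^3$, and the real pairs $(A,A')$ in any neighborhood of $(A^*,0)$ are Zariski dense. By Theorem~\ref{thm:bertini} we may thus choose a real pair, as close to $(A^*,0)$ as we wish, such that the line meets $\mathcal P^\circ$ and its preimage $Z \subseteq \mathcal Z$ is an irreducible curve. Restrict $F$ and $P$ to this line, so that they lie in $\R[t,x,y]$. Let $I$ be a small closed interval around $0$. For $t \in I$ the roots $\tau_i$ are real and distinct, and we label them by continuity.

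\emph{Conditions (A) and (B).} Put $v_i = \det M_i(x,u_i)$ and $v = (v_1,v_2,v_3)$. At the parameter $(0,A^*)$,
\[
(x,v) = \bigl(x,\ u_1 - (x^2-1)^2,\ u_2,\ u_3\bigr),
\]
so $(x,y) \mapsto (x,v)$ is a diffeomorphism of $\R^4$. Take $(A,A')$ close enough to $(A^*,0)$ and $I$ short enough. Then for $t \in I$ this map has an inverse branch $\Psi_t$ on the cube $(-3,3)^4$. This branch is a diffeomorphism onto an open set, is smooth and semialgebraic in $(t,x,v)$, and is $C^1$-close to the inverse at $(0,A^*)$.

Apply \eqref{eq:schur} to $M_1$ along the arc $\Psi_t(x,0)$, $|x| \le 2$. On this arc $a$, $\det N$, $\varphi_0(M_2)$, $\varphi_0(M_3)$ are $C^1$-close to $1$, and $b$ is $C^1$-close to $x^2 - 1$. Also $v_1 = 0$ gives $e = b^2/a$. Therefore
\[
P(t,\Psi_t(x,0)) = \rho(t,x)^2, \qquad \rho \coloneqq b\,\sqrt{\varphi_0(M_2)\,\varphi_0(M_3)\det N/a},
\]
where $\rho$ is smooth, semialgebraic, and $C^1$-close to $x^2 - 1$ as a function of $x$. So $\rho(t,\cdot)$ has exactly two zeros $\xi_-(t) < \xi_+(t)$ in $[-2,2]$. They are simple, depend smoothly on $t$, and lie near $-1$ and $1$. Define
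\[
K \coloneqq \{(t,\Psi_t(x,v)) : t \in I,\ \xi_-(t) \le x \le \xi_+(t),\ \|v\| \le 1\}.
\]
For small $c \ge 0$ let $\gamma_\pm(t,c) \coloneqq \Psi_t(x,0)$, where $x$ is the unique solution near $1$ of $\rho(t,x) = \mp\sqrt c$. As $\rho$ is increasing in $x$ near $1$, condition (A) holds.

On $\partial K$ we have either $\|v\| = 1$ or $x = \xi_\pm(t)$. In the latter case the smooth function $P(t,\Psi_t(\xi_\pm(t),v))$ vanishes at $v = 0$. So by compactness $|P|$ is bounded by a constant times $\|v\|$ on all of $\partial K$. By \eqref{eq:vandermonde}, $\|v\|$ is bounded by a constant times $\|F\|$. This gives (B).

\emph{Condition (C).} At $\gamma(t)$ we have $v = 0$ and $b = e = 0$. By \eqref{eq:schur}, $(t,\gamma(t))$ therefore lies on $Z$, except for the finitely many $t$ at which our line leaves $\mathcal P^\circ$. Suppose $\deg H \le 18$ and $H$ vanishes at infinitely many of these points. As $Z$ is an irreducible curve, $H$ vanishes on $Z$. So for all but finitely many $t \in I$, the polynomial $H(t,\cdot)$ vanishes on the corresponding set $Y_\pi$. By Lemma~\ref{lem:ideal} it is a constant multiple of $P(t,\cdot)$ on $\{F = 0\}$.
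\end{proof}

\section{Conclusion}

The separation conjecture holds for $n \le 2$ by \cite{Mahe} and fails for $n \ge 6$ by Theorem~\ref{thm:main}. We do not decide the cases $n = 3,4,5$. Our examples also show that the failure of the Pierce--Birkhoff conjecture does not depend on an interaction among many polynomial pieces: it already occurs for a compactly supported function on $\R^6$ that coincides with one and the same polynomial wherever it is nonzero.

\end{document}
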